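\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CH}{\operatorname{CH}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Ramification in period $p$ and class $\ge p$]
{Ramification of extensions of local fields of period $p$ and nilpotent class $\ge p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p(\mu_p)$, $p>2$, with absolute ramification index $e_K$. Let $v[s]$ be the largest upper ramification number of a Galois extension of $K$ whose group has period $p$ and nilpotent class $\le s$. Abrashkin computed $v[s]$ for $s<p$. We bound $v[s]$ from above for all $s$, and prove that
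$$v[s]=e_K\left(2+\frac{s-p+1}{p(p-1)}\right)-\frac1p\qquad\text{for }\ p\le s\le \frac{p(p-1)}2,$$
provided $e_K\ge p$ and the right-hand side is not an integer. If it is an integer and $e_K\ge 2p$, the error is at most $1/p$.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $p$ is an odd prime. For a profinite group $G$, let $C_s(G)$ be the $s$-th term of its lower central series and $G^p$ the closed subgroup generated by the $p$-th powers. We say that $G$ has period $p$ if $G^p=1$.

Let $K$ be a finite extension of $\Q_p$ with ramification index $e_K$, and put $e^*=pe_K/(p-1)$. Let $\Gamma_K$ be its absolute Galois group and $\Gamma_K^{(v)}$ the ramification subgroups in the upper numbering of \cite{Se}. Denote by $K[s]$ the fixed field of $\Gamma_K^pC_{s+1}(\Gamma_K)$, and by $v[s]$ the largest $v$ for which $\Gamma_K^{(v)}$ acts non-trivially on $K[s]$. Thus $v[s]$ is the optimal ramification bound for Galois extensions of $K$ of period $p$ and class $\le s$.

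Assume that $K$ contains a primitive $p$-th root of unity $\zeta_1$. Kummer theory gives $v[1]=e^*$. Abrashkin described the ramification filtration of $K[p-1]/K$ and deduced \cite[Theorem 0.5]{Ab1} that
\begin{equation}\label{E0.1}
v[s]=e_K\left(1+\frac{s}{p-1}\right)-\frac1p,\qquad 2\le s<p.
\end{equation}
He extended this to period $p^M$ in \cite{Ab2}, and expressed the filtration through differential forms in \cite{Ab3}. These papers use the Lazard correspondence between $p$-groups and Lie algebras and are confined to class $<p$. In characteristic $p$, Imai \cite{Im} found the ramification numbers of extensions with unitriangular Galois group of any size. We know of no earlier determination of $v[s]$ for $s\ge p$.

At $s=p$ the problem changes. The law $g^p=1$ starts to impose relations on commutators, beginning with the Engel identity, and the structure of $\operatorname{Gal}(K[s]/K)$ becomes a question about Burnside groups \cite{VL}. We show that $v[s]$ can be computed without knowing this structure, in a range of $s$ which is quadratic in $p$. The new relations divide the slope in \eqref{E0.1} by $p$.

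\subsection{Main steps}\

a) {\it Passage to characteristic $p$.} As in \cite{Ab1} we use the field-of-norms functor, but we apply it to a $\Z_p$-extension. A generator $\gamma$ of its Galois group then acts on the field of norms $\cK$, and no approximation is needed. A representation with values in the principal units of a filtered algebra $A$ is given by a Frobenius matrix $a$ and a matrix $c$ of $\gamma$, as in \cite{Fo}. We control their poles by a valuation $V$, an associative version of the weights in \cite{Ab1}.
\medskip

b) {\it Ramification estimates.} We use the description of ramification by coverings of discs \cite{De, AS}. The ramification is governed by a logarithmic derivative, as it is in \cite{Ab3} for class $<p$. We recover this derivative from the matrix of $\gamma^{p^j}$. Logarithmic bounds of a similar shape were obtained from Kummer towers in \cite{CL}, for torsion semi-stable representations.
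\medskip

c) {\it The period.} The upper bound reduces to showing that $(\sigma c-1)^p$ is small, where $\sigma$ is Frobenius. The element $\sigma c$ does not lie in the Galois group, so the law $g^p=1$ does not apply to it. We take truncated logarithms and use the fact that the Engel identity holds in the group algebra up to terms whose weight is larger by $p-1$.
\medskip

d) {\it Extremal extensions.} For the lower bound we use triangular matrices over the coinvariant algebra of the symmetric group. The relevant coefficient turns out to be a Vandermonde determinant.

\subsection{Main results}

\begin{Thm}\label{T0.1}
Suppose $\zeta_1\in K$. Then for all integers $s,j\ge1$,
$$v[s]\le e_K\left(j+1-\frac1p+\frac{s}{p^j(p-1)}\right)-\frac1p\,.$$
\end{Thm}

For $j=1$ the right-hand side equals
$$v_0(s):=e_K\left(2+\frac{s-p+1}{p(p-1)}\right)-\frac1p\,,$$
which agrees with \eqref{E0.1} at $s=p-1$. Note that $v_0(s)\in\Z$ if and only if $(s+1)e_K\equiv-1\bmod p$.

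\begin{Thm}\label{T0.2}
Suppose $\zeta_1\in K$ and $p\le s\le p(p-1)/2$.

{\rm a)} If $e_K\ge p$ and $v_0(s)\notin\Z$ then $v[s]=v_0(s)$. In particular, this holds for all these $s$ if $p$ divides $e_K$.

{\rm b)} If $e_K\ge 2p$ and $v_0(s)\in\Z$ then $v_0(s)-1/p\le v[s]\le v_0(s)$.
\end{Thm}

The condition $e_K\ge p$ excludes only the unramified extensions of $\Q_p(\zeta_1)$.

\begin{Cor}\label{C0.3}
{\rm a)} If $p\le s\le p(p-1)/2$ and $K$ runs over all finite extensions of $\Q_p$, then
$$\sup_K\frac{v[s]}{e_K}=2+\frac{s-p+1}{p(p-1)}\,.$$

{\rm b)} If $p=3$, $\zeta_1\in K$ and $e_K\not\equiv2\bmod3$, then the maximal Galois extension of $K$ of period $3$ has largest upper ramification number $13e_K/6-1/3$.

{\rm c)} If $p\ge5$, $\zeta_1\in K$ and $e_K\ge2p$, then $v[2p]>e^*+e_K$. So $K$ has an extension of period $p$ which is more ramified than all its abelian extensions of period $p^2$.
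\end{Cor}

\subsection{Concluding remarks}

The equality $v[s]=v_0(s)$ needs some hypothesis. Take $p=3$ and $K=\Q_3(\zeta_1)$. In the free group of period $3$ and rank $4$ the subgroup $C_3$ is $\Lambda^3\F_3^4$, and the Demushkin relation kills it. Hence $v[3]=v[2]=11/3$, whereas $v_0(3)=4$.

The range of Theorem \ref{T0.2} has the right order of magnitude: Theorem \ref{T0.1} with $j=2$ gives $v[s]<v_0(s)$ for $s>p^2$. For $p\ge5$ and $s>p(p-1)/2$ we have not determined $v[s]$. In particular, we do not know whether $v[s]/e_K$ is bounded independently of $s$ and $K$. Such a bound would be at least $5/2-1/p$, which is the correct value for $p=3$.

Section \ref{S1} fixes the notation and Section \ref{S2} contains steps a) and b). Sections \ref{S3} and \ref{S4} prove Theorem \ref{T0.1}. Section \ref{S5} proves Theorem \ref{T0.2} and Corollary \ref{C0.3}.

\section{Preliminaries}\label{S1}

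From now on $\zeta_1\in K$, so that $p$ divides $e^*$.

\subsection{The field of norms}\label{S1.1}

Let $\breve K$ be the completed maximal unramified extension of $K$, with residue field $k=\bar\F_p$. Its absolute Galois group $\Gamma$ is the inertia subgroup of $\Gamma_K$, and $\Gamma^{(v)}=\Gamma_K^{(v)}$ for $v>0$. The \emph{break} of a ramified character $\Gamma_K\to\F_p$ is the ramification number of the corresponding extension.

Fix a character $\chi_0:\Gamma_K\to\F_p$ with break $e^*$, for example a Kummer character of a uniformizer. Since $\Gamma$ has cohomological dimension $1$, $\chi_0|_\Gamma$ lifts to an epimorphism $\Gamma\to\Z_p$. Let $\cG$ be its kernel, $\gamma\in\Gamma/\cG$ the preimage of $1$, and $\varphi$ the Herbrand function of this $\Z_p$-extension. Fix a lift $\tilde\gamma\in\Gamma^{(e^*)}$ of $\gamma$.

Let $\cK=k((t))$ be the field of norms, with valuation $v$ normalized by $v(t)=1$. We use the following facts from \cite[3.1--3.3]{Wi}, cf.\ also \cite[6.2]{Ab1}.
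\begin{itemize}
\item $\Gamma$ acts on $\cK_{sep}$ by $k$-automorphisms preserving $v$ and $\cK$, and $\cG=\operatorname{Gal}(\cK_{sep}/\cK)$.
\item The lower ramification numbers of the $\Z_p$-extension are the $v(\omega_j)$, where $\omega_j=\gamma^{p^j}(t)/t-1$ and $j\ge0$.
\item For $y>0$ we have $\cG^{(y)}=\cG\cap\Gamma^{(\varphi(y))}$. If $\cE=k((z))$ is a finite $\Gamma$-stable extension of $\cK$ and $g\in\Gamma^{(\varphi(y))}$, then $v_{\cE}(g(z)/z-1)\ge\psi_{\cE/\cK}(y)$, where $\psi_{\cE/\cK}$ is the inverse Herbrand function.
\end{itemize}

Put $\omega=\omega_0$, so $v(\omega)=e^*$. We can and will assume that $\omega\in\cK^p$. Indeed, let $\beta_0t^{e^*}$ be the leading term of $\omega$ and $n$ the least exponent prime to $p$ in $\omega$. Replacing $t$ by $t(1+\beta t^{n-e^*})$ adds $n\beta\beta_0t^n$ to $\omega$ modulo $t^{n+1}$. A suitable $\beta\in k$ removes the exponent $n$, and the process converges.

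From $\gamma(t^n)=t^n(1+\omega)^n$ we obtain, for $x\in\cK$,
\begin{equation}\label{E1.1}
v(\gamma x-x)\ge v(x)+e^*,\quad\text{with equality if }p\nmid v(x).
\end{equation}
Taking $p$-th powers gives, for $x\in\cK^p$,
\begin{equation}\label{E1.2}
v(\gamma x-x)\ge v(x)+pe^*,\quad\text{with equality if }p^2\nmid v(x).
\end{equation}
Since $\gamma^{p^j}-1=(\gamma-1)^{p^j}$, \eqref{E1.1} gives $v(\omega_j)=p^je^*$. Hence $\varphi(p^je^*)=e^*+je_K$, and $\varphi$ has slope $p^{-j}$ on $[p^{j-1}e^*,p^je^*]$ for $j\ge1$. For $j\ge1$ put
$$y_j(\nu)=p^je^*-\min(\nu,\nu/p).$$
If $y_j(\nu)\ge0$ then, by concavity,
\begin{equation}\label{E1.3}
\varphi(y_j(\nu))\le e^*+je_K-\nu/p^{j+1},
\end{equation}
with equality if $p^{j-1}e^*\le y_j(\nu)\le p^{j+1}e^*$.

\subsection{Filtered algebras}\label{S1.2}

Let $A$ be a finite $\F_p$-algebra with ideals $A=A_0\supset A_1\supset\dots\supset A_{s+1}=0$ such that $A_iA_j\subset A_{i+j}$. For a commutative $\F_p$-algebra $R$, put $A_R=A\otimes R$. The Frobenius $\sigma$, the derivation $\partial=t\,d/dt$ and Galois automorphisms act through the second factor.

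Fix a basis of $A$ which contains a basis of each $A_w$. The weight of a basis vector is the largest $w$ such that it lies in $A_w$. For $x\in A_R$, let $x_{[w]}$ be the part of $x$ involving the basis vectors of weight $w$. For $x\in A_{\cK_{sep}}$, let $v(x)$ be the least valuation of its coordinates, and put
$$V(x)=\min_w\big(v(x_{[w]})+we^*\big).$$
Then $V(xx')\ge V(x)+V(x')$ and $v(x)\ge V(x)-se^*$. The values of $V$ on non-zero elements of $A_{\cK}$ are integers, and on $A_{\cK^p}$ they are multiples of $p$. Also
\begin{equation}\label{E1.4}
V(x_{[w]})=V(\sigma x_{[w]})/p+we_K.
\end{equation}
We write $x\equiv x'\bmod V>\delta$ if $V(x-x')>\delta$.

Let $\rho:\Gamma\to1+A_1$ be a continuous homomorphism. By the additive form of Hilbert's Theorem 90 there is $f\in1+(A_1)_{\cK_{sep}}$ with $g(f)=f\rho(g)$ for all $g\in\cG$. For $n\ge0$ and a lift $g\in\Gamma$ of $\gamma^n$, define
$$a=\sigma(f)f^{-1},\qquad c_n=g(f)\rho(g)^{-1}f^{-1},\qquad c=c_1,\qquad u=\sigma c.$$
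These elements lie in $1+(A_1)_{\cK}$ and do not depend on the lift $g$. They satisfy
\begin{equation}\label{E1.5}
c_n=\gamma^{n-1}(c)\cdots\gamma(c)c,\qquad \gamma^n(a)c_n=\sigma(c_n)a.
\end{equation}

\subsection{Coverings of discs}\label{S1.3}

Let $\mathcal C$ be the completion of $\cK_{sep}$. For rational $y>0$, let $T_y$ be the ring of series $\sum\beta_mU^m$ over $\mathcal C$ which converge on the disc $D=\{v(U)\ge y\}$. It has the valuation $v_y=\min_m(v(\beta_m)+my)$. Let $\iota:\cK\to T_y$ be the substitution $t\mapsto t(1+U)$, and put
$$E=\sigma(f)^{-1}\iota(a)f=1+\sum_{m\ge1}\Omega_mU^m,\qquad \Omega=\Omega_1.$$

\begin{Lem}\label{L1.1}
{\rm a)} If $v_y(E-1)>0$ then $v(f^{-1}g(f)-1)>0$ for all $g\in\Gamma^{(\varphi(y))}$.

{\rm b)} If $v(\Omega)=-y$ and $v_y(E-1-\Omega U)>0$ then $\rho$ is non-trivial on $\Gamma^{(\varphi(y))}$.
\end{Lem}

\begin{proof}
Let $\cE=k((z))$ be the fixed field of the kernel of $\rho|_{\cG}$. It is $\Gamma$-stable. Put $\Delta=\operatorname{Gal}(\cE/\cK)$ and write $t=h(z)$ with $h\in k[[Z]]$. The algebra $\cE\otimes_{\cK,\iota}T_y$ defines a $\Delta$-covering $\widetilde D\to D$. Its points are the $Z\in\mathcal C$ with $v(Z)>0$ and $h(Z)/t-1\in D$. Since $h(Z)-t$ is a unit times $\prod_{g\in\Delta}(Z-g(z))$, this condition reads
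$$\sum_{g\in\Delta}v(Z-g(z))\ge1+y.$$
By \cite[IV, \S3, Lemma 3]{Se}, $\widetilde D$ is therefore the union of the discs $v_{\cE}(Z-g(z))\ge1+\psi_{\cE/\cK}(y)$. So the connected component $D_0$ of $z$ has stabilizer $\Delta^{(y)}$. By Subsection \ref{S1.1}, it contains $g(z)$ for all $g\in\Gamma^{(\varphi(y))}$.

The equation $\sigma f'=af'$ defines a finite \'etale $\cK$-scheme, in which the component of $f$ is $\operatorname{Spec}\cE$. Hence the sections of $\widetilde D\to D$ through $z$ correspond, by $f'=fF$, to the solutions $F\in1+(A_1)_{T_y}$ of
$$\sigma F=EF,\qquad F(0)=1.$$

In case a), $F=E^{-1}\sigma(E)^{-1}\sigma^2(E)^{-1}\cdots$ is a solution with $v_y(F-1)>0$. The image of the corresponding section is $D_0$. So $g(f)=fF(g(t)/t-1)$ for $g\in\Gamma^{(\varphi(y))}$, which proves a).

In case b), suppose $\Delta^{(y)}=1$. Then $D_0\simeq D$ and a solution $F$ exists. Induction on the weight gives $v_y(F)\ge0$. Reducing modulo the elements with $v_y>0$, we get $\sigma\bar F-\bar F=\bar\Omega\bar U\bar F$ in $A_{k[\bar U]}$, with $0\ne\bar\Omega\in A_k$. If $w$ is the least weight occurring in $\bar\Omega$, then $\sigma\bar F_{[w]}-\bar F_{[w]}=\bar\Omega_{[w]}\bar U$. This has no polynomial solution.
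\end{proof}

\section{The elements $a$ and $c$}\label{S2}

\subsection{The groups $H$}\label{S2.1}

Let $b_1,\dots,b_m$ be some of the basis vectors of $A$, with weights $1\le w_1\le\dots\le w_m$. Put
$$h_i(\lambda)=\sum_{0\le n<p}\binom{\lambda}{n}b_i^n,\qquad H(R)=\{h_1(\lambda_1)\cdots h_m(\lambda_m)\mid\lambda_i\in R\}.$$
We call the system $(b_i)$ \emph{closed} if $H(R)$ is a group for every field $R$ of characteristic $p$.

Let $h\in H(R)$ be written as above. Then $h_{[w]}$ is the sum of $\sum_{w_i=w}\lambda_ib_i$ and the weight $w$ part of $\prod_{w_i<w}h_i(\lambda_i)$. So the \emph{coordinates} $\lambda_i$ of $h$ are unique. For $R=\cK_{sep}$ and $\delta\ge0$, induction on the weight also gives
\begin{equation}\label{E2.1}
V(h-1)>\delta\iff V(\lambda_ib_i)>\delta\ \text{ for all }i.
\end{equation}

\subsection{Specification of $f$}

Put $g_0=\rho(\tilde\gamma)^{-1}$.

\begin{Prop}\label{P2.1}
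{\rm a)} If $V(a-1)>0$ then $V(\sigma f-1)>0$ and $V(u-g_0)>e^*$.

{\rm b)} If $(b_i)$ is closed and $\rho(\cG)\subset H(\F_p)$, then $f$ can be chosen in $H(\cK_{sep})$ so that $V(a-1)>0$.
\end{Prop}

\begin{proof}
a) The first estimate follows from $\sigma f-f=(a-1)f$ by induction on the weight. We prove the second one in the same way.

Modulo $A_2$ we have $E-1=\iota(a)-a$ and $v(a-1)>-e^*$. So Lemma \ref{L1.1}a) applies to $A/A_2$ with $y=e^*$ and $g=\tilde\gamma$. It gives $v((c-g_0)_{[1]})>0$, which is the estimate in weight $1$.

By \eqref{E1.5},
$$\sigma c-c=(\gamma a-a)+(\gamma a-1)(c-1)-(\sigma c-1)(a-1).$$
The weight $w$ parts of the two products involve only the parts of $a$ and $c$ of weight $<w$. If our estimates for $a$ and $u$ hold in these weights, we obtain, using \eqref{E1.4},
\begin{equation}\label{E2.2}
(\sigma-1)c_{[w]}\equiv(\gamma-1)a_{[w]}\bmod V>e^*.
\end{equation}
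If also $V(a_{[w]})>0$, then $v((\sigma-1)c_{[w]})>-(w-1)e^*$. For $w\ge2$ this implies $v(\sigma c_{[w]})>-(w-1)e^*$, as required.

b) The group $H(\cK_{sep})$ has a central series whose quotients are powers of the additive group of $\cK_{sep}$. So we can take $f\in H(\cK_{sep})$, and then $a\in H(\cK)$. Let $\lambda_i$ be the coordinates of $a$.

Suppose the estimate for $a$ holds in weights $<w$. Applying a) and \eqref{E2.1} to $A/A_w$, we see that \eqref{E2.2} holds and that
$$a_{[w]}\equiv\sum_{w_i=w}\lambda_ib_i\bmod V>0.$$
Multiplying $f$ on the left by $\prod_{w_i=w}h_i(\mu_i)$, with $\mu_i\in\cK$, adds $\sigma\mu_i-\mu_i$ to these $\lambda_i$ and changes nothing in lower weights. So we may assume that each of them is integral or has a pole of order prime to $p$.

Suppose one of them has $v(\lambda_i)\le-we^*$. The inequality is then strict, because $p$ divides $e^*$. By \eqref{E1.1} and \eqref{E2.2}, the coefficient of $b_i$ in $(\sigma-1)c$ has valuation $v(\lambda_i)+e^*$, which is negative and prime to $p$. This is impossible. Hence $V(a_{[w]})>0$.
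\end{proof}

\subsection{Ramification estimates}\label{S2.3}

In this subsection we assume that $V(a-1)>0$. Define operators on $A_{\cK^p}$ by
$$\cX(x)=x(u-1),\qquad\cY(x)=(\gamma x-x)u.$$
They raise $V$ by at least $e^*$ and $pe^*$ respectively. By \eqref{E1.5} we have $(1+\cX+\cY)^n(x)=\gamma^n(x)\sigma(c_n)$, so
\begin{equation}\label{E2.3}
\sigma c_{p^i}-1=(\cX+\cY)^{p^i}(1).
\end{equation}
For $i\ge1$ put $N_i=p^{i-1}((2p-1)e^*+p)$. Note that $N_i\le2p^ie^*$.

\begin{Lem}\label{L2.2}
If $V((u-1)^p)>(2p-1)e^*$ then $V(\sigma c_{p^i}-1)\ge N_i$ for all $i\ge1$.
\end{Lem}

\begin{proof}
Expand \eqref{E2.3} for $i=1$. The word $\cX^p$ contributes $(u-1)^p$. Every other word contains $\cY$. By Proposition \ref{P2.1}a), replacing $u$ by $g_0$ does not change its value at $1$ modulo $V>(2p-1)e^*$. After this replacement the value is $0$, since $\cY$ kills constants. Thus $V(\sigma c_p-1)>(2p-1)e^*$. As $V$ takes values divisible by $p$ on $A_{\cK^p}$, we get $V(\sigma c_p-1)\ge N_1$.

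Now $(\cX+\cY)^p(x)=(\gamma^px-x)\sigma c_p+x(\sigma c_p-1)$. So $(\cX+\cY)^p$ raises $V$ by at least $\min(p^2e^*,N_1)=N_1$. The lemma follows from \eqref{E2.3}.
\end{proof}

Put $d_j=f^{-1}c_{p^j}f$.

\begin{Prop}\label{P2.3}
{\rm a)} If $V((u-1)^p)>(2p-1)e^*$ and $j\ge1$, then $\rho$ is trivial on $\Gamma^{(v)}$ for
$$v>e_K\left(j+1-\frac1p+\frac{s}{p^j(p-1)}\right)-\frac1p\,.$$

{\rm b)} If $\nu=v(\sigma d_1-1)$ satisfies $\nu\ne0$ and $\nu<(2p-s)e^*$, then $\rho$ is non-trivial on $\Gamma^{(v)}$ for $v=\varphi(y_1(\nu))$.
\end{Prop}

\begin{proof}
We have $V(\Omega_m)>0$, hence $v(\Omega_m)>-se^*$, for all $m\ge1$. Therefore
\begin{equation}\label{E2.4}
v_y(E-1-\Omega U)>0\quad\text{for }y\ge se^*/2.
\end{equation}
Since $2\min(\nu,\nu/p)\le\nu$, we have $y_j(\nu)\ge se^*/2$ whenever $\nu\le(2p^j-s)e^*$.

By \eqref{E1.5}, $E(\omega_j)=\sigma(d_j)d_j^{-1}$. By \eqref{E2.3}, $V(\sigma d_j-1)\ge p^je^*$. The same argument with the operator $x\mapsto\gamma(x)c$ on $A_{\cK}$ gives $V(d_j-1)\ge p^je^*$. Consequently $V(\omega_j\Omega-\sigma d_j+d_j)\ge2p^je^*$, and so
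\begin{equation}\label{E2.5}
v(\omega_j\Omega-\sigma d_j+d_j)\ge(2p^j-s)e^*.
\end{equation}

In case b), $v(\sigma d_1-d_1)=\min(\nu,\nu/p)$. So \eqref{E2.5} gives $v(\Omega)=-y_1(\nu)$. It remains to apply \eqref{E2.4} and Lemma \ref{L1.1}b).

In case a), put $\nu=N_j-se^*\le(2p^j-s)e^*$. By Lemma \ref{L2.2}, $v(\sigma d_j-1)\ge\nu$, so \eqref{E2.5} gives $v(\Omega)\ge-y_j(\nu)$. Let $y>y_j(\nu)$ be rational. By \eqref{E2.4} and Lemma \ref{L1.1}a),
$$v(f^{-1}g(f)-1)>0\quad\text{for all }g\in\Gamma^{(\varphi(y))}.$$
For $g\in\cG^{(y)}$ we have $f^{-1}g(f)=\rho(g)$, so $\rho(g)=1$.

The group $\Gamma^{(\varphi(y))}$ is topologically generated by $\cG^{(y)}$ and a lift $g$ of $\gamma^{p^i}$, where $i$ is minimal with $p^ie^*\ge y$. For this lift $f^{-1}g(f)=d_i\rho(g)$. We have $i\ge j$, because $y>p^je^*-\nu/p\ge(p-2)p^{j-1}e^*$. Also $p^ie^*>p^je^*-\nu$, so
$$N_i-se^*>(N_i-p^ie^*)-(N_j-p^je^*)\ge0.$$
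By Lemma \ref{L2.2}, $v(d_i-1)>0$, and again $\rho(g)=1$.

Thus $\rho$ is trivial on $\Gamma^{(v)}$ for $v>\varphi(y_j(\nu))$. The bound in a) is the right-hand side of \eqref{E1.3}.
\end{proof}

\section{Group algebras of groups of period $p$}\label{S3}

Let $G$ be a finite group of period $p$ and class $\le s$, and let $I$ be the augmentation ideal of $\F_p[G]$. In Sections \ref{S3} and \ref{S4} we take $A=\F_p[G]/I^{s+1}$, filtered by the powers of $I$. Since $G$ has period $p$, Jennings' theorem \cite{Je} gives $G\cap(1+I^w)=C_w(G)$. So $G\subset1+A_1$, and $g\mapsto g-1$ embeds $C_w(G)/C_{w+1}(G)$ into $A_w/A_{w+1}$.

\subsection{Extension of scalars up to weight $p$}

For each $w\le p$, choose elements $g_i\in C_w(G)$ which give a basis of $C_w(G)/C_{w+1}(G)$. Include the elements $b_i=g_i-1$ in the basis of $A$. Complete the system $(b_i)$ by all basis vectors of weight $>p$.

\begin{Lem}\label{L3.1}
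This system is closed, and $G\subset H(\F_p)$.
\end{Lem}

\begin{proof}
The factors with $w_i>p$ give all of $1+(A_{p+1})_R$, so we may work modulo $A_{p+1}$. Then $H(\F_p)$ is the image of $G$. Since $b_i^p=0$, we have $h_i(\lambda)^{-1}=h_i(-\lambda)$.

Take variables $\lambda_i,\mu_i$ of weight $w_i$ and put
$$Q=\Big(\prod_ih_i(\lambda_i)\Big)^{-1}\prod_ih_i(\mu_i).$$
It suffices to show that $Q=\prod_ih_i(\nu_i)$ for some polynomials $\nu_i$ over $\F_p$ of weight $\le w_i$. Call a polynomial with coefficients in $A$ \emph{balanced} if the coefficient of each monomial of weight $w$ lies in $A_w$. Balanced polynomials form a ring, which contains $h_i(\nu)$ whenever $\nu$ has weight $\le w_i$.

Let $w\le p$. Suppose that $Q=\prod_{w_i<w}h_i(\nu_i)\cdot Q'$ with such $\nu_i$ and with $Q'\equiv1\bmod A_w$. Then $Q'$ is balanced, so $Q'_{[w]}$ is a polynomial of weight $\le w$. Let $M$ be the span of the $b_i$ with $w_i=w$. We must show that $Q'_{[w]}$ is zero modulo $M$.

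It vanishes modulo $M$ at all $\F_p$-points, because there $Q'$ takes values in the image of $C_w(G)$. A polynomial of degree $\le p$ which vanishes at all $\F_p$-points is a linear combination of the $\lambda_i^p-\lambda_i$ and $\mu_i^p-\mu_i$. It is therefore determined by its restrictions to the coordinate axes. On an axis with coordinate $\xi$ we have $Q=h_i(\pm\xi)$ for some $i$. By uniqueness of coordinates, $Q'$ equals $1$ or $h_i(\pm\xi)$ there, and $Q'_{[w]}$ has coefficients in $M$.
\end{proof}

\subsection{The Engel identity}

Let $\ell(1+x)=\sum_{1\le n<p}(-1)^{n-1}x^n/n$ be the truncated logarithm. A \emph{Lie monomial of weight $w$} is an iterated ring commutator of one or more elements $\ell(g)$, where each $g$ is assigned a weight $w(g)\ge1$ with $g\in C_{w(g)}(G)$, and these weights add up to $w$.

With $1$ in place of $p-1$, the next lemma is the classical Engel identity for groups of period $p$. The gain of $p-1$ is in the spirit of Sanov's results on relators of degree $\le2p-2$, cf.\ \cite{VL}.

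\begin{Lem}\label{L3.2}
Let $Y_1,\dots,Y_p$ be Lie monomials of weights $m_1,\dots,m_p$. Then
$$Y_1^p\in A_{pm_1+p-1},\qquad\sum_{\pi\in S_p}Y_{\pi(1)}\cdots Y_{\pi(p)}\in A_{m_1+\dots+m_p+p-1}.$$
\end{Lem}

\begin{proof}
Let $F$ be the free group of period $p$ and class $\le s$ with one generator $\xi$ for each occurrence of an element $g$ in the $Y_i$. Put $w(\xi)=w(g)$. The group $F$ is finite. Since $(\xi-1)^p=0$, the algebra $B=\F_p[F]$ is generated by the $\ell(\xi)$, and $\ell(\xi^n)=n\ell(\xi)$. Let $B_n$ be the span of the products of the $\ell(\xi)$ of total weight $\ge n$. The natural map $B\to A$ sends $B_n$ into $A_n$, so we may work in $B$.

Let $\theta$ generate $\F_p^*$. The automorphism $\xi\mapsto\xi^{\theta^{w(\xi)}}$ of $F$ acts on $B_n/B_{n+1}$ as $\theta^n$. Each of our two expressions is an eigenvector with eigenvalue $\theta^W$, where $W=pm_1$ or $W=\sum m_i$ respectively. If it lies in $B_{W+1}$, it therefore lies in $B_{W+p-1}$.

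Let $\eta_i\in F$ be the group commutator corresponding to $Y_i$. Then $z_i=\eta_i-1$ is congruent to $Y_i$ modulo $B_{m_i+1}$. The first expression lies in $B_{W+1}$ because $z_1^p=0$. For the second one, use
$$\sum_{J\subset\{1,\dots,p\}}(-1)^{p-|J|}\Big(\prod_{i\in J}\eta_i-1\Big)^p=0.$$
The left-hand side is the sum of those monomials of $(\prod_i(1+z_i)-1)^p$ which involve every $z_i$. The monomials of degree $p$ add up to $\sum_\pi z_{\pi(1)}\cdots z_{\pi(p)}$, and the others lie in $B_{W+1}$.
\end{proof}

Let $\cL\subset A_{\cK}$ be the $k[[t]]$-span of the elements $\omega^{-w}Y$, where $Y$ is a Lie monomial of weight $w$. It is a Lie algebra on which $V\ge0$. Since $\partial\omega=0$, we have $\partial\cL\subset t\cL$.

\begin{Cor}\label{C3.3}
If $X_0\in\cL$, $X_0^p=0$ and $X\in X_0+t\cL$, then $V(X^p)>(p-1)e^*$.
\end{Cor}

\begin{proof}
Expand $(\sum_i\lambda_i\omega^{-m_i}Y_i)^p$ as a polynomial in the scalars $\lambda_i$. Each coefficient is either a $p$-th power $(\omega^{-m_i}Y_i)^p$, or a symmetrized product divided by an integer prime to $p$. By Lemma \ref{L3.2} it has $V\ge(p-1)e^*$. The elements $X^p$ and $X_0^p=0$ are values of this polynomial at integral points which are congruent modulo $t$.
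\end{proof}

\section{The upper bound}\label{S4}

Take $G=\operatorname{Gal}(K[s]/K)$ and let $\rho:\Gamma\to G$ be the natural map. By Lemma \ref{L3.1} and Proposition \ref{P2.1}, we can choose $f\in H(\cK_{sep})$ with $V(a-1)>0$. Then $c\in H(\cK)$ and $g_0\in G$. By Proposition \ref{P2.3}a), Theorem \ref{T0.1} follows from the next statement.

\begin{Prop}\label{P4.1}
$V((u-1)^p)>(2p-1)e^*$.
\end{Prop}

\subsection{Linearization}

For a $k$-linear operator $P$ on $A_{\cK}$, put $V(P)=\inf_{x\ne0}(V(Px)-V(x))$. Identify the elements of $A_{\cK}$ with the operators of left multiplication. In this subsection $\equiv$ denotes congruence of operators modulo $V>pe^*$.

Let $\CH$ be the part of degree $<p$ of the Campbell--Hausdorff series. If $V(P_i-1)>e^*$ for all $i$ and $V(Q-1)\ge e^*$, then
\begin{equation}\label{E4.1}
\ell(P_1\cdots P_nQ)\equiv\CH(\ell(P_1),\dots,\ell(P_n),\ell(Q)).
\end{equation}
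Indeed, the difference is a non-commutative polynomial in the $P_i-1$ and $Q-1$ without terms of degree $<p$, and it vanishes when all $P_i=1$.

Put $\omega'=\ell(1+\omega)\in\cK^p$, $\gamma_0=g_0^{-1}\gamma$ and $X_0=\ell(g_0^{-1})/\omega'$. Then $X_0\in\cL$ and $X_0^p=0$. The operator $\gamma$ differs from $\sum_{n<p}\omega^n\binom{\partial}{n}$ by an operator with $V\ge pe^*$. Since $\omega$, $\partial$ and $g_0$ commute, it follows that
$$\ell(\gamma_0)=\omega'(\partial+X_0)+\varepsilon,\qquad V(\varepsilon)\ge pe^*.$$

Let $\lambda_i$ be the coordinates of $c^{-1}g_0\in H(\cK)$. We have $V(u^{-1}g_0-1)>e^*$. So \eqref{E2.1} and \eqref{E1.4} give
$$V(\lambda_ib_i)>e^*+(w_i-1)e_K.$$
Since $e^*+pe_K=pe^*$, we get $h_i(\lambda_i)\equiv1$ for $w_i>p$. For $w_i\le p$ we have $\ell(h_i(\lambda_i))=\lambda_i\ell(g_i)\in\omega't\cL$.

Apply \eqref{E4.1} to $c^{-1}\gamma=\prod_ih_i(\lambda_i)\cdot\gamma_0$. The term $\varepsilon$ can be omitted from all commutators, and $\omega't\cL$ is stable under commutation with $\omega'(\partial+X_0)$. Hence
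$$\ell(c^{-1}\gamma)\equiv\omega'(\partial+X)+\varepsilon,\qquad X\in X_0+t\cL.$$
Next apply \eqref{E4.1} to $u^{-1}\gamma=(u^{-1}g_0)\gamma_0$ and to $u^{-1}=(u^{-1}g_0)g_0^{-1}$. Since $\omega'\partial$ commutes with $A_{\cK^p}$, we get
$$\ell(u^{-1}\gamma)\equiv\omega'(\partial+\Theta)+\varepsilon,\qquad\Theta=\ell(u^{-1})/\omega'\in A_{\cK^p}.$$

By \eqref{E1.5}, $a(c^{-1}\gamma)a^{-1}=u^{-1}\gamma$ as operators. Also $a\varepsilon a^{-1}\equiv\varepsilon$, because $V(a-1)>0$. Therefore
\begin{equation}\label{E4.2}
V\big(a(\partial+X)a^{-1}-(\partial+\Theta)\big)>(p-1)e^*.
\end{equation}

\subsection{The end of proof of Proposition \ref{P4.1}}

Both operators in \eqref{E4.2} have $V\ge0$. We apply to them the map $P\mapsto(P^p-P)^p$, using $\partial^p=\partial$.

By Jacobson's formula, $(\partial+X)^p=\partial+X^p+\Lambda$. Here $\Lambda$ is a linear combination of iterated commutators of $[\partial,X]\in t\cL$ with $\partial$ and $X$, so $\Lambda\in t\cL$. Thus $\partial+X$ is mapped to $(X^p+\Lambda-X)^p$. By Corollary \ref{C3.3}, applied to $X$ and to $X-\Lambda$, this element has $V>(p-1)e^*$.

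Since $\Theta$ commutes with $\partial$, the operator $\partial+\Theta$ is mapped to $\Theta^p(\Theta^{p^2-p}-1)$. As $\Theta$ is nilpotent and $V(\Theta)\ge0$, the second factor has an inverse with $V\ge0$. So \eqref{E4.2} gives $V(\Theta^p)>(p-1)e^*$.

Finally, $u-1$ is the product of $\omega'\Theta=\ell(u^{-1})$ and a polynomial in $u-1$ over $\F_p$. Hence $V((u-1)^p)>(2p-1)e^*$. This proves Proposition \ref{P4.1} and Theorem \ref{T0.1}. \qed

\section{Explicit calculations with triangular matrices}\label{S5}

Fix $s$ with $p\le s\le p(p-1)/2$. Put $n=1$ in case a) of Theorem \ref{T0.2} and $n=2$ in case b). Then
\begin{equation}\label{E5.1}
np\le e_K<e^*,\qquad n+(s+1)e_K\not\equiv0\bmod p.
\end{equation}
In view of Theorem \ref{T0.1}, we must prove that $v[s]\ge v_0(s)-(n-1)/p$.

\subsection{The algebra $A$}

Let $r$ be minimal with $\sum_{i=1}^r(p-i)\ge s$, and let $\delta$ be the difference of the two sides. Then $2\le r\le p-1$ and $0\le\delta\le p-1-r$. Put
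$$d=s-r-p+2=\sum_{l=1}^{r-1}(p-2-l)-\delta\ge0.$$

Let $R$ be the quotient of $\F_p[x_1,\dots,x_{p-1}]$ by the ideal generated by the elementary symmetric polynomials, and put $x_0=0$. Consider the upper triangular matrices over $R$ with indices $0,\dots,r$, and let $E_{ij}$ be the matrix units. For homogeneous $x\in R$, give $xE_{ij}$ the weight $\deg x+j-i$. Let $A$ be the quotient of this algebra by the elements of weight $>s$, with a basis consisting of such elements $xE_{ij}$. Put
$$\tau=\operatorname{diag}(1+x_0,\dots,1+x_r).$$

The limit $p(p-1)/2$ is Kuzmin's lower bound for the nilpotency index of algebras satisfying $x^{p-1}=0$, cf.\ \cite{Do}, and part b) of the next lemma is of the same nature as that bound. For earlier explicit solvable groups of period $p$ and large class see \cite{BM}.

\begin{Lem}\label{L5.1}
{\rm a)} If $M\in A_{\cK}$ has diagonal $\tau^m$, $m\ge0$, then $(M-1)^p=0$.

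{\rm b)} Let $P$ be the part of degree $d$ of $\prod_{l=1}^{r-1}(1+x_l/l)^{-1}$. Then $x_r^{p-1}=0$ and $x_r^{p-2}P\ne0$ in $R$.
\end{Lem}

\begin{proof}
Every symmetric polynomial equals its constant term in $R$. So the characteristic polynomial of a lift of $M$ divides $\prod_{i=0}^{p-1}(T-(1+x_i)^m)=(T-1)^p$. This gives a). Similarly $\prod_{i=1}^{p-1}(T-x_i)=T^{p-1}$, so $x_r^{p-1}=0$.

On polynomials of degree $(p-1)(p-2)/2$, consider the linear form which sends a monomial to the sign of its exponent vector if this is a permutation of $(0,\dots,p-2)$, and to $0$ otherwise. Up to sign, it is antisymmetrization followed by division by the Vandermonde determinant. Antisymmetrization kills the polynomials of lower degree, so the form is well defined on $R$.

Evaluate it on
$$x_r^{p-2}P\cdot x_{r-1}^{\delta}\prod_{l>r}x_l^{p-1-l}.$$
A monomial contributes only if the exponents of $x_1,\dots,x_{r-1}$ are a permutation of $p-1-r,\dots,p-3$. With $q_l=-1/l$, the value is therefore
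$$\pm\, q_{r-1}^{-\delta}\det(q_l^m)_{1\le l<r,\ p-1-r\le m\le p-3}.$$
It is not zero, since the $q_l\in\F_p^*$ are distinct.
\end{proof}

Let $G\subset1+A_1$ be the group of matrices whose diagonal is a power of $\tau$. It has period $p$ by Lemma \ref{L5.1}a), and class $\le s$ since $A_{s+1}=0$.

\subsection{The representation $\rho$}

Put $\kappa_i=i$ for $0\le i<r$ and $\kappa_r=np$. For $i<j$, the difference $\kappa_j-\kappa_i$ is divisible by $p$ only if $(i,j)=(0,r)$. Put $k_i=\kappa_i-\kappa_{i-1}$.

\begin{Lem}\label{L5.2}
There is a continuous homomorphism $\rho:\Gamma_K\to G$ such that $\rho(g)$ has diagonal $\tau^{-\chi_0(g)}$ and, for $1\le i\le r$, the constant term of the entry $(i-1,i)$ is a character $\chi_i$ with break $e^*-k_i$.
\end{Lem}

\begin{proof}
The numbers $e^*-1$ and $e^*-k_r$ are prime to $p$, and $e^*-k_r>1$. By Kummer theory there are characters $\chi'$ and $\chi''$ with these breaks. We first make $\chi_0,\chi',\chi''$ pairwise orthogonal for the cup product.

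Let $U_K^i$ be the unit filtration. By class field theory, $\chi'$ pairs non-trivially with the Kummer character of some element of $U_K^{e^*-1}$. That character is unramified or has break $1$. Adding a multiple of it to $\chi''$, we achieve $\chi'\cup\chi''=0$. A non-trivial unramified character is the Kummer character of an element of $U_K^{e^*}$. It is orthogonal to $\chi'$ and $\chi''$ but not to $\chi_0$. Adding multiples of it to $\chi'$ and $\chi''$ makes them orthogonal to $\chi_0$. The breaks have not changed.

The maximal pro-$p$ quotient of $\Gamma_K$ is a Demushkin group \cite[\S3.9, \S7.5]{NSW}. That is, it is the quotient of a free pro-$p$ group $F$ by one relator, whose class modulo $F^pC_3(F)$ is given by the cup product, a non-degenerate alternating form. Extend the span of $\chi_0,\chi',\chi''$ to a Lagrangian subspace. We obtain generators $\xi_i,\eta_i$ of $F$ such that the three characters vanish on all $\eta_i$, and the relator is congruent to the product of the commutators $(\xi_i,\eta_i)$ modulo $F^pC_3(F)$.

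If this congruence holds modulo $F^pC_m(F)$, $m\ge3$, then multiplying the generators by suitable elements of $C_{m-1}(F)$ makes it hold modulo $F^pC_{m+1}(F)$. So we may assume that it holds modulo $F^pC_{s+1}(F)$. Now send each $\eta_i$ to $1$, and each $\xi=\xi_i$ to
$$\tau^{-\chi_0(\xi)}+\chi'(\xi)\sum_{0<l<r}E_{l-1,l}+\chi''(\xi)E_{r-1,r}.$$
This kills the relator and defines $\rho$, with $\chi_i=\chi'$ for $i<r$ and $\chi_r=\chi''$.
\end{proof}

\subsection{Calculation of $u$}

Apply Proposition \ref{P2.1} to $\rho|_\Gamma$ and the group $H$ of unitriangular matrices. We obtain a unitriangular $f$ with $V(a-1)>0$.

We may assume that all exponents of $t$ in $a-1$ are negative and prime to $p$. To achieve this, proceed by induction on the weight $w$. Since $k$ is algebraically closed, there is a strictly upper triangular $x\in A_{\cK}$ of weight $w$ such that $V(\sigma x)>0$ and $a_{[w]}+\sigma x-x$ has the required form. Replace $f$ by $(1+x)f$. This preserves the inequality $V(a-1)>0$.

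The matrices $c$ and $u$ have diagonal $\tau$. All $\chi_i$ with $i\ge1$ vanish on $\tilde\gamma$. Hence $g_0\equiv\tau\bmod A_2$, and $\chi_i|_{\cG}$ still has break $e^*-k_i$. Let $\alpha_i$ and $T_i$ be the coefficients of $E_{i-1,i}$ in $a_{[1]}$ and $c_{[1]}$. By Artin--Schreier theory, $v(\alpha_i)=k_i-e^*$. We have $\sigma T_i-T_i=\gamma\alpha_i-\alpha_i$ and $v(T_i)>0$, so $v(T_i)=k_i$. By Proposition \ref{P2.1}a) and \eqref{E1.4},
$$c\equiv\tau+\sum_iT_iE_{i-1,i}\bmod V>e^*+e_K.$$

For an entry $M_{ij}$ of a matrix, write $V(M_{ij})$ for $V(M_{ij}E_{ij})$.

\begin{Lem}\label{L5.3}
{\rm a)} For $i<j$ we have $V(a_{ij})\ge\kappa_j-\kappa_i$ and $V(u_{ij})\ge e^*+\kappa_j-\kappa_i$. The second inequality is strict unless $(i,j)=(0,r)$.

{\rm b)} For some $\beta\in k^*$,
$$u_{0r}\equiv\beta\,t^{np}\omega^{1-r}\prod_{l=1}^{r-1}\Big(1+\frac{x_l}{l\omega}\Big)^{-1}\bmod V>e^*+np.$$
\end{Lem}

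\begin{proof}
The relation $\gamma(a)c=ua$ gives $\omega\partial a+a(c-1)\equiv(u-1)a\bmod V>2e^*$. Since $np\le e_K$, we obtain for $i<j$, modulo $V>e^*+np$,
\begin{equation}\label{E5.2}
(\omega\partial+x_j-x_i)a_{ij}-u_{ij}\equiv-a_{i,j-1}T_j+\sum_{i<l<j}u_{il}a_{lj}.
\end{equation}
All exponents of $t$ in the first term are prime to $p$, and all exponents in $u_{ij}$ are divisible by $p$. So these terms do not cancel. On series with exponents prime to $p$, the operator $\partial+(x_j-x_i)/\omega$ is invertible and preserves $V$, because $x_j-x_i$ is nilpotent. Induction on $j-i$ now gives the two inequalities in a). Strictness follows because $p$ divides $V(u_{ij})$.

A term with $V=m$ has exponent congruent to $m$ modulo $p$. So for $0<j<r$, congruence \eqref{E5.2} with $i=0$ gives
$$a_{0j}\equiv-(j\omega+x_j)^{-1}a_{0,j-1}T_j\bmod V>j.$$
For the same reason $V(a_{0r})>np$, and \eqref{E5.2} gives $u_{0r}\equiv a_{0,r-1}T_r$ modulo $V>e^*+np$. This proves b).
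\end{proof}

\subsection{The end of proof of Theorem \ref{T0.2}}

Expand $\sigma c_p-1=(\cX+\cY)^p(1)$ as a sum of words. The word $\cX^p$ contributes $(u-1)^p=0$, by Lemma \ref{L5.1}a). In the other words substitute $u=\tau+\sum_{i<j}u_{ij}E_{ij}$ and expand again. The terms with only diagonal factors vanish, since $\cY$ kills constants. By Lemma \ref{L5.3}a), a term in position $(i,j)$, $i<j$, has
$$V\ge(2p-1)e^*+\kappa_j-\kappa_i.$$
Equality is possible only if $\cY$ occurs once and the only off-diagonal factor is $u_{0r}$.

In such a term nothing can precede $u_{0r}$, because $x_0=0$ and $\cY$ kills constants. So the first operator applied is $\cX$, contributing $u_{0r}$, and there are $p-1$ positions for $\cY$. Using $x_r^{p-1}=0$, we obtain
\begin{equation}\label{E5.3}
(\sigma c_p)_{0r}\equiv-(\gamma-1)(x_r^{p-2}u_{0r})\bmod V>(2p-1)e^*+np.
\end{equation}

By \eqref{E1.4}, $V(f-1)>e_K\ge np$. Therefore the entries $(i,j)$ of $\sigma f=af$ and of its inverse have $V\ge\kappa_j-\kappa_i$. It follows that \eqref{E5.3} also holds for $\sigma d_1=\sigma(f)^{-1}\sigma(c_p)\sigma(f)$, and that $V(\sigma d_1-1)>(2p-1)e^*$.

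By Lemmas \ref{L5.3}b) and \ref{L5.1}b), the weight $s$ part of $x_r^{p-2}u_{0r}E_{0r}$ equals
$$\beta\,t^{np}\omega^{p-1-s}x_r^{p-2}P\,E_{0r}\ne0$$
up to terms of larger valuation. Its valuation is $m=np-(s-p+1)e^*$. We have $m/p\equiv n+(s+1)e_K\bmod p$, so $p^2\nmid m$ by \eqref{E5.1}. By \eqref{E1.2} and \eqref{E5.3}, the weight $s$ part of $(\sigma d_1)_{0r}$ has valuation exactly
$$\nu_1=m+pe^*=(2p-1-s)e^*+np.$$

Thus $\nu=v(\sigma d_1-1)$ satisfies $(2p-1-s)e^*<\nu\le\nu_1<(2p-s)e^*$. In particular $\nu\ne0$. The representation $\rho$ factors through $\operatorname{Gal}(K[s]/K)$, so Proposition \ref{P2.3}b) gives
$$v[s]\ge\varphi(y_1(\nu))\ge\varphi(y_1(\nu_1)).$$
Finally $e^*\le y_1(\nu_1)\le p^2e^*$, so \eqref{E1.3} is an equality:
$$\varphi(y_1(\nu_1))=e^*+e_K-\nu_1/p^2=v_0(s)-(n-1)/p.$$
Theorem \ref{T0.2} is proved. \qed

\subsection{Proof of Corollary \ref{C0.3}}

a) Passing from $K$ to the tame extension $K(\zeta_1)$ multiplies $e_K$ and the positive upper ramification numbers of a given extension by the same factor. So Theorem \ref{T0.1} bounds the supremum from above. For the opposite inequality apply Theorem \ref{T0.2}a) to $K=\Q_p(\mu_{p^m})$ and let $m\to\infty$.

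b) Groups of period $3$ have class $\le3$, by the theorem of Levi and van der Waerden, cf.\ \cite{VL}. So the extension in question is $K[3]$. The hypotheses imply $e_K\ge4$ and $v_0(3)\notin\Z$, and Theorem \ref{T0.2}a) applies.

c) For $p\ge5$ we have $2p\le p(p-1)/2$, and Theorem \ref{T0.2} gives
$$v[2p]\ge e^*+e_K+\frac{e_K}{p(p-1)}-\frac2p>e^*+e_K.$$
On the other hand, $U_K^i\subset K^{*p^2}$ for $i>e^*+e_K$. By class field theory, the upper ramification numbers of abelian extensions of period $p^2$ are at most $e^*+e_K$. \qed

\end{document}
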